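# Sharp convergence rates for the random iteration $x\mapsto|x-\theta|$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrams, Landau, Landau, Pommersheim and Zaslow proved that the chain $X_{n+1}=|X_n-\theta_{n+1}|$ converges in law when the i.i.d. steps $\theta_n\ge0$ are bounded and non-lattice. We determine the rate of convergence for every such law, with matching upper and lower bounds. For every non-lattice law with finite mean, we determine, up to absolute constants, the time needed to contract an interval to length $\varepsilon$. With no moment assumption, we give a necessary and sufficient condition for contraction.

## 1. Introduction

Let $\theta,\theta_1,\theta_2,\dots$ be i.i.d. with law $\mu$ on $[0,\infty)$. Throughout, $\mu$ is *non-lattice*: it is not concentrated on $d\mathbb Z$ for any $d>0$. Put
$$f_\theta(x)=|x-\theta|,\qquad F_n=f_{\theta_n}\circ\dots\circ f_{\theta_1},\qquad B_n=f_{\theta_1}\circ\dots\circ f_{\theta_n}.$$
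Then $X_n=F_n(x)$ is a Markov chain on $[0,\infty)$ with transition operator $Pg(x)=\mathbb E g(|x-\theta|)$. Write
$$S_n=\theta_1+\dots+\theta_n,\qquad m=\mathbb E\theta,\qquad \varphi(t)=\mathbb Ee^{it\theta},\qquad \psi=1-\operatorname{Re}\varphi .$$
The non-lattice condition says that $\psi(t)>0$ for $t\ne0$. If $m<\infty$, the law $\nu(dy)=m^{-1}\mathbb P(\theta>y)\,dy$ is stationary [3].

### 1.1 Previous results

**Convergence.** The main theorem of [1] is Letac's conjecture for bounded $\mu$: the law $\nu$ is the only stationary law, and $X_n$ converges to it weakly. Mattingly [9] obtained similar results.

More is known qualitatively. Uniqueness and contraction for $m<\infty$ go back to Knight [6] and Leguesdron [7]. Benda and Peigné–Woess [10, 11] showed that trajectories merge whenever the chain is recurrent. Peigné and Woess proved recurrence when
$$\int_0^\infty\mathbb P(\theta>y)^2\,dy<\infty.\tag{1}$$
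Vysotsky [13] proved uniqueness of the locally finite invariant measure without moment assumptions. For integer-valued steps, necessary and sufficient recurrence criteria are due to Kemperman [5]; see also [2, 12].

**Rates.** Theorem 5.4 of [1] treats the uniform law on $\{\alpha,1\}$. If $q_k>8/\varepsilon$ is a continued fraction denominator of $\alpha$, then after $8q_k^3\log_2q_k$ steps the backward iterates are within $\varepsilon$ of their limit, with probability at least $1-e^{-c/\varepsilon}$. For badly approximable $\alpha$ this is $O(\varepsilon^{-3}\log(1/\varepsilon))$ steps.

Mattingly [9] studies rates under various assumptions on $\mu$. Lu and Nowicki [8] give sufficient conditions for a polynomial rate in the Wasserstein metric. I know of no earlier two-sided rate for general $\mu$. (My descriptions of [8, 9] follow their abstracts, and those of [5, 6, 7] follow [2, 10, 13].)

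### 1.2 New results

The letters $c,C$ denote positive constants that depend only on $\mu$ and may change from line to line. We write $A\asymp B$ if $cB\le A\le CB$.

By scaling, a bounded $\mu$ may be assumed to live on $[0,1]$. For such $\mu$ and integers $q\ge1$, define
$$J_q=[2\pi q-\pi,\,2\pi q+\pi],\qquad \gamma_q=\min_{J_q}\psi\in(0,2],$$
$$R(\xi)=\max_{q\ge1}\frac{e^{-\xi\gamma_q}}{q},\qquad \Sigma(Q)=\sum_{1\le q\le Q}\frac1{\gamma_q}.$$
The Wasserstein and Kolmogorov distances to equilibrium are
$$W_n(x)=\int_0^\infty\big|\mathbb P_x(X_n\le y)-\nu[0,y]\big|\,dy,\qquad \Delta_n(x)=\sup_{y\ge0}\big|\mathbb P_x(X_n\le y)-\nu[0,y]\big|.$$

**Theorem 1 (convergence in law).** *Let $\mu$ be any non-lattice law on $[0,1]$. For all $x\in[0,1]$ and $n\ge1$,*
$$cR(Cn)-e^{-cn}\ \le\ W_n(x)\ \le\ \Delta_n(x)\ \le\ CR(cn).$$

Every $\gamma_q$ is positive, so $R(\xi)\to0$. Also, the chain enters $[0,1]$ almost surely from any starting point. Hence Theorem 1 contains the main theorem of [1].

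The term $e^{-cn}$ cannot be dropped. If $\mu$ is uniform on $[0,1]$, the density $f$ of $X_1$ satisfies $f(y)+f(1-y)=2$. Therefore $X_2$ has density $\mathbb P(X_1>y)+\mathbb P(X_1<1-y)=2(1-y)$, and is exactly stationary.

For $b>0$, define
$$\tau_\varepsilon=\inf\{n:\operatorname{diam}F_n([0,b])\le\varepsilon\},\qquad \Phi_b(T)=m\int_0^T\frac{\min(1,b^2t^2)}{|1-\varphi(t)|^2}\,dt .$$

**Theorem 2 (contraction time).** *Let $0<\varepsilon\le b/3$.*

*(a) For every non-lattice $\mu$ with $m<\infty$,*
$$\frac1{40}\,\Phi_b\Big(\frac1{6\varepsilon}\Big)\ \le\ \mathbb E\tau_\varepsilon\ \le\ 120\,\Phi_b\Big(\frac{8\pi}{\varepsilon}\Big).$$

*(b) If $\mu$ lives on $[0,1]$ and $b=1$, then*
$$c\,\Sigma\Big(\frac1{66\varepsilon}\Big)\le\mathbb E\tau_\varepsilon\le C\,\Sigma\Big(\frac5\varepsilon\Big),$$
*and for all $n\ge1$,*
$$1-\frac n{\mathbb E\tau_\varepsilon}\ \le\ \mathbb P\big(\operatorname{diam}B_n([0,1])>\varepsilon\big)\ \le\ 2^{-\lfloor n/(2\mathbb E\tau_\varepsilon)\rfloor}.\tag{2}$$

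In case (b) the intervals $B_n([0,1])$ decrease to a point $B_\infty$. The quantity $\sup_{x\in[0,1]}|B_n(x)-B_\infty|$ lies between half their diameter and their diameter. So (2) gives the convergence rate of the backward iterates from both sides.

Part (a) also gives a rate in law for unbounded $\mu$. Couple $X_n$ with a stationary copy driven by the same steps, and use that $\nu$ has density at most $1/m$. For $x\le b$ this gives
$$\Delta_n(x)\le\nu(b,\infty)+\varepsilon/m+120\,\Phi_b(8\pi/\varepsilon)/n .$$

**Theorem 3 (no moment assumption).** *Let $\mu$ be any non-lattice law on $[0,\infty)$. Let $x\ge0$, $b>0$ and $\mathcal I=\int_0^1|1-\varphi(t)|^{-2}dt$.*

*(a) If $\mathcal I=\infty$, then almost surely $\liminf F_n(x)=0$ and $\operatorname{diam}F_n([0,b])\to0$.*

*(b) If $\mathcal I<\infty$, then almost surely $F_n(x)\to\infty$ and $\lim\operatorname{diam}F_n([0,b])>0$.*

This is the non-lattice counterpart of the integer criteria cited above. For example, the one-sided stable law of index $1/2$ violates (1), but has $|1-\varphi(t)|^2\asymp t$ as $t\downarrow0$, so $\mathcal I=\infty$.

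In the corollaries $b=1$, and asymptotic statements refer to $n\to\infty$ and $\varepsilon\to0$, uniformly in $x\in[0,1]$.

**Corollary 4.** *Let $\mu$ be non-lattice on $[0,1]$. Then $\mathbb E\tau_\varepsilon\ge c/\varepsilon$. Each of $W_n(x)$ and $\Delta_n(x)$ decays exponentially if and only if Cramér's condition $\limsup_{t\to\infty}|\varphi(t)|<1$ holds. In that case $\mathbb E\tau_\varepsilon\asymp1/\varepsilon$.*

For $\alpha\in\mathbb R^d$ put $\delta(q)=\max_i\|q\alpha_i\|$, where $\|\cdot\|$ is the distance to $\mathbb Z$. The vector $\alpha$ is *badly approximable* if $\inf_{q\ge1} q^{1/d}\delta(q)>0$.

**Corollary 5.** *Let $\mu$ have support $\{\alpha_1,\dots,\alpha_d,1\}\subset[0,1]$, with arbitrary positive weights and not all $\alpha_i$ rational. Then $\gamma_q\asymp\delta(q)^2$.*

*(a) If $\alpha$ is badly approximable, then*
$$W_n(x)\asymp\Delta_n(x)\asymp n^{-d/2},\qquad \mathbb E\tau_\varepsilon\asymp\begin{cases}\varepsilon^{-2},&d=1,\\ \varepsilon^{-1}\log(1/\varepsilon),&d=2,\\ \varepsilon^{-1},&d\ge3.\end{cases}$$
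*The lower bounds hold without this assumption on $\alpha$.*

*(b) If $d=1$, then $\Sigma(Q)\asymp q_{k+1}^2$ for $q_k\le Q<q_{k+1}$. In particular, if $q_k>5/\varepsilon$, then*
$$\mathbb P\Big(\sup_{x\in[0,1]}|B_n(x)-B_\infty|>\varepsilon\Big)\le2e^{-cn/q_k^2}\qquad\text{for all }n.$$

Thus order $q_k^2$ steps suffice in the two-point case. At the time $8q_k^3\log_2q_k$ used in [1], the failure probability is at most $2e^{-cq_k\log q_k}$.

**Sources of ideas.** Shrinking an interval by steering its midpoint towards $0$ is the idea of [1, Lemma 3.3]. Identities (3) and (11) below are of the Wiener–Hopf type used by Kemperman [5]. The test functions are the classical ones of Fejér and Beurling–Selberg, and the proof of Theorem 3 follows the Chung–Fuchs pattern. Lemma 9 is in the spirit of Hensley and Su [4], who obtained the rate $n^{-d/2}$ for random walks on the circle.

## 2. Proofs of Theorems 2(a) and 3

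### 2.1 A resolvent identity

Let $k\ge0$ be even, continuous and compactly supported, with $k(0)=1$. For $0<s<1$ set
$$h(x)=\frac1{2\pi}\int k(t)e^{itx}dt,\qquad u_s(x)=\frac1{2\pi}\int\frac{k(t)e^{itx}}{|1-s\varphi(t)|^2}\,dt .$$
The function $u_s$ is real and even, and $|u_s|\le u_s(0)$. By evenness, $Pu_s(x)=\mathbb Eu_s(x-\theta)$, so $P$ multiplies the integrand by $\overline{\varphi(t)}$. Hence, for $x\ge0$,
$$u_s(x)-sPu_s(x)=\frac1{2\pi}\int\frac{k(t)e^{itx}}{1-s\varphi(t)}\,dt=\sum_{j\ge0}s^j\,\mathbb Eh(x+S_j)=:g_s(x).\tag{3}$$
The key point is that $g_s(x)$ involves only the values of $h$ on $[x,\infty)$. We use two choices of $k$, both with values in $[0,1]$.

**Choice A**, with parameter $T>0$. Take $k(t)=(1-|t|/T)_+$. Then
$$h(x)=\frac{1-\cos Tx}{\pi Tx^2}\ge0,$$
so $g_s\ge h\ge0$.

**Choice B**, with parameter $r>0$. Take $k(t)=k_0(rt)$, where
$$k_0(t)=\Big(1-\frac{|t|-\sin|t|}{2\pi}\Big)\mathbf 1_{|t|\le2\pi}.$$
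Direct integration gives $h(x)=r^{-1}h_0(x/r)$, with
$$h_0(x)=\frac{\sin^2\pi x}{\pi^2x^2}+\frac{\sin^2\pi x}{\pi^2(1-x^2)}=\frac{\sin^2\pi x}{\pi^2x^2(1-x^2)}.$$
Thus $h\le0$ on $[r,\infty)$, and so $g_s\le0$ on $[r,\infty)$.

Since $\operatorname{Re}(1-\varphi)\ge0$, we also have
$$|1-s\varphi|^2\ge(1-s)^2+s^2|1-\varphi|^2.\tag{4}$$

**Lemma 6.** *Suppose $m<\infty$, and put*
$$a(x)=\frac1\pi\int_0^\infty\frac{(1-\cos tx)\,k(t)}{|1-\varphi(t)|^2}\,dt .$$
*Then $0\le a(x)\le C_k|x|$. With Choice A, $Pa\ge a-\frac1{2m}$ on $[0,\infty)$. With Choice B, $Pa\le a-\frac1{2m}$ on $[r,\infty)$.*

*Proof.* We have $1-\varphi(t)\sim-imt$ as $t\to0$, and $\varphi(t)\neq1$ for $t\ne0$. So $|1-\varphi(t)|\ge c_k|t|$ on the support of $k$, which gives the bound on $a$.

Put $a_s=u_s(0)-u_s$. By (4), $0\le a_s\le s^{-2}a$. Dominated convergence gives $a_s\to a$ and $Pa_s\to Pa$ pointwise as $s\uparrow1$.

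Substitute $t=(1-s)v$ in the integral for $u_s(0)$. Dominated convergence, again justified by (4), gives
$$(1-s)u_s(0)\longrightarrow\frac1{2\pi}\int_{\mathbb R}\frac{dv}{1+m^2v^2}=\frac1{2m}.$$
Finally, (3) reads $sPa_s-a_s=g_s-(1-s)u_s(0)$. Let $s\uparrow1$ and use the sign of $g_s$. ∎

### 2.2 The upper bound in Theorem 2(a)

Let $H_r=\inf\{n\ge0:X_n\le r\}$. With Choice B, the process $a(X_{n\wedge H_r})+(n\wedge H_r)/(2m)$ is a nonnegative supermartingale. Therefore
$$\mathbb E_xH_r\le2m\,a(x)\le\frac{2m}\pi\int_0^{2\pi/r}\frac{1-\cos tx}{|1-\varphi(t)|^2}\,dt.\tag{5}$$

Put $\ell_j=(3/4)^jb$, and divide time into stages $j=0,1,\dots$. Stage $j$ begins at a stopping time at which the image of $[0,b]$ lies in $[0,\ell_j]$. At that time start a trajectory from $\ell_j/2$, driven by the same steps. End the stage when this trajectory enters $[0,\ell_j/4]$.

The maps are 1-Lipschitz, so at the end of the stage the image of $[0,\ell_j]$ lies in $[0,3\ell_j/4]=[0,\ell_{j+1}]$. By (5) and $1-\cos v\le v^2/2$, stage $j$ has mean duration at most
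$$\frac m{4\pi}\int_0^{8\pi/\ell_j}\frac{t^2\ell_j^2}{|1-\varphi(t)|^2}\,dt .$$

The time $\tau_\varepsilon$ is at most the total duration of the stages with $\ell_j>\varepsilon$. For fixed $t>0$, summing a geometric series gives
$$\sum_{j:\ t\ell_j\le8\pi}t^2\ell_j^2\le\frac{16}7\min(bt,8\pi)^2\le\frac{16}7\cdot64\pi^2\min(1,b^2t^2).$$
Hence $\mathbb E\tau_\varepsilon\le\frac{256\pi}7\Phi_b(8\pi/\varepsilon)$, and $256\pi/7<120$.

### 2.3 The lower bound in Theorem 2(a)

The map $f_\theta$ shortens an interval only if $\theta$ is interior to it, and then the image contains $0$. So at time $\tau=\tau_\varepsilon$ we have $F_\tau([0,b])\subset[0,\varepsilon]$.

Use Choice A with $T=1/(3\varepsilon)$, and start the chain from $x\in[0,b]$. Then $a(X_n)+n/(2m)$ is a submartingale. We have $X_{n\wedge\tau}\le b+S_\tau$, which is integrable by Wald's identity because $\mathbb E\tau<\infty$. So optional stopping applies. Since $T\varepsilon<\pi$, the function $a$ increases on $[0,\varepsilon]$. Thus
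$$a(x)\le\mathbb E_xa(X_\tau)+\frac{\mathbb E\tau}{2m}\le a(\varepsilon)+\frac{\mathbb E\tau}{2m}.$$
Averaging over $x\in[0,b]$ gives
$$\mathbb E\tau\ge\frac{2m}\pi\int_0^T\Big(\cos\varepsilon t-\frac{\sin bt}{bt}\Big)\frac{k(t)}{|1-\varphi(t)|^2}\,dt .$$

For $v>0$ we have $1-\frac{\sin v}v\ge\frac17\min(1,v^2)$. This follows from Taylor's formula for $v\le1$, and from $\frac{\sin v}{v}\le\sin1<\frac67$ for $v\ge1$.

For $t\le T$ we have $\varepsilon t\le\frac13\min(1,bt)$, so $1-\cos\varepsilon t\le\frac1{18}\min(1,b^2t^2)$. The bracket in the integral is therefore at least $\frac1{12}\min(1,b^2t^2)$. Since $k\ge\frac12$ on $[0,T/2]$, we get $\mathbb E\tau\ge\Phi_b(T/2)/(12\pi)$, and $12\pi<40$. ∎

### 2.4 Proof of Theorem 3

(a) Use Choice B. By Fatou's lemma, $u_s(0)\to\infty$ as $s\uparrow1$. By (4), the contribution to $u_s(0)$ from outside any fixed neighbourhood of $t=0$ stays bounded. So the probability measures proportional to $k(t)|1-s\varphi(t)|^{-2}dt$ converge weakly to the point mass at $0$. Hence $u_s(x)/u_s(0)\to1$ for every $x$.

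By (3), $u_s\le sPu_s$ on $[r,\infty)$. Therefore
$$u_s(x)\le\mathbb E_x\big[s^{n\wedge H_r}u_s(X_{n\wedge H_r})\big]\le u_s(0)\,\mathbb E_xs^{n\wedge H_r}.$$
Let $n\to\infty$ and then $s\uparrow1$. This gives $\mathbb P_x(H_r<\infty)=1$ for all $x\ge0$ and $r>0$. By the Markov property, $\liminf X_n=0$ almost surely. Also, every stage in §2.2 ends almost surely, so the nonincreasing sequence $\operatorname{diam}F_n([0,b])$ tends to $0$.

(b) Use Choice A with $T\le1$. Iterating (3) and using (4),
$$\sum_{n\ge0}s^nP^nh(x)\le\sum_{n\ge0}s^nP^ng_s(x)=u_s(x)\le\frac{\mathcal I}{\pi s^2}.$$
Letting $s\uparrow1$ shows that $\sum_nh(X_n)<\infty$ almost surely. The function $h$ has a positive lower bound on $[0,\pi/T]$, and $T$ can be arbitrarily small. Hence $X_n\to\infty$.

In particular $F_n(0)>b$ for all large $n$. For such $n$ we have $0\notin F_n([0,b])$, so the diameter is eventually constant. It is positive because each $F_n$ is piecewise linear with slopes $\pm1$. ∎

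## 3. Proofs of Theorem 2(b) and the lower bound in Theorem 1

From now on $\mu$ lives on $[0,1]$, so $0<m\le1$. Put
$$\chi=\operatorname{Im}\varphi,\qquad \rho(t)=\sqrt{2\psi(t)}=\|e^{it\theta}-1\|_{L^2}.$$
The function $\rho$ is even and subadditive, and $\rho(t)\le|t|$. In particular it is 1-Lipschitz. Moreover,
$$|\chi|\le\rho,\qquad \chi'(t)=\mathbb E[\theta\cos t\theta]\ge m-\psi(t),\qquad \rho(t)\ge\frac{2m|t|}\pi\quad(|t|\le\pi).\tag{6}$$

**Lemma 7.** *If $\psi(t_0)\le m^3/128$, there is $t_1$ with*
$$\chi(t_1)=0,\qquad|t_1-t_0|\le\tfrac14,\qquad\psi(t_1)\le9\psi(t_0)/m^2\le\tfrac12 .$$

*Proof.* We have $\rho(t_0)\le m^{3/2}/8$. Consider the interval $|t-t_0|\le2\rho(t_0)/m$, whose radius is at most $1/4$. On it, $\rho\le3\rho(t_0)/m\le\sqrt m$, so $\chi'\ge m/2$ by (6). Since $|\chi(t_0)|\le\rho(t_0)$, the interval contains a zero of $\chi$. ∎

### 3.1 The lower bound in Theorem 1

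Zeros of $\chi$ give exact eigenfunctions of $P$. If $t>0$ and $\chi(t)=0$, then $e_t(x)=\cos tx$ satisfies
$$Pe_t(x)=\mathbb E\cos t(x-\theta)=(1-\psi(t))\,e_t(x),\qquad\int e_t\,d\nu=\frac{\chi(t)}{mt}=0 .$$
Since $|e_t'|\le t$, it follows that
$$W_n(x)\ge t^{-1}\,|1-\psi(t)|^n\,|\cos tx|.\tag{7}$$

Put $\eta=m^3/512$. Suppose $\gamma_q\le\eta$, and choose $t_0\in J_q$ with $\psi(t_0)=\gamma_q$. Subadditivity of $\rho$ gives $\psi(2t_0)\le4\gamma_q$. Apply Lemma 7 at $t_0$ and at $2t_0$. We obtain zeros $t_1,t_2$ of $\chi$ with
$$|t_j-jt_0|\le\tfrac14,\qquad0<t_j\le20q,\qquad\psi(t_j)\le\min\big(\tfrac12,\,36\gamma_q/m^2\big).$$

For every real $v$, $\max(|\cos v|,|\cos2v|)\ge\frac12$. So for each $x\in[0,1]$, one of $|\cos t_1x|$ and $|\cos t_2x|$ is at least $\frac14$. By (7),
$$W_n(x)\ge\frac1{80q}\exp(-72n\gamma_q/m^2).$$
The indices with $\gamma_q>\eta$ contribute at most $e^{-\eta\xi}$ to $R(\xi)$. Hence
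$$R(72n/m^2)\le80\,W_n(x)+e^{-72\eta n/m^2},$$
which is the required bound. ∎

### 3.2 Proof of Theorem 2(b)

Let $J_q^+$ be the closed 1-neighbourhood of $J_q$. We claim that
$$\int_{J_q}\frac{dt}{|1-\varphi|^2}\le\frac C{\gamma_q},\qquad\int_{J_q^+}\frac{dt}{|1-\varphi|^2}\ge\frac c{\gamma_q}.\tag{8}$$

For the first bound, cut $J_q$ into at most $C$ intervals of length at most $\sqrt m/2$. Since $\rho$ is 1-Lipschitz, each interval is of one of two kinds.

- We have $\rho\ge\sqrt m/2$ throughout. Then $|1-\varphi|\ge\psi\ge m/8$, and the integral is at most $C\le2C/\gamma_q$.
- We have $\rho\le\sqrt m$ throughout. Then $\chi'\ge m/2$, and the integral is at most $\int(\gamma_q^2+\chi^2)^{-1}dt\le2\pi/(m\gamma_q)$.

If $\gamma_q>\eta$, the second bound follows from $|1-\varphi|\le2$. Otherwise take $t_1$ as in §3.1. The interval $|t-t_1|\le\gamma_q$ lies in $J_q^+$, and on it $|1-\varphi(t)|\le\psi(t_1)+|t-t_1|\le C\gamma_q$. This proves (8).

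The range $[0,\pi]$ contributes a finite constant to $\Phi_1$. The range $[\pi,8\pi/\varepsilon]$ is covered by the $J_q$ with $q\le5/\varepsilon$. In the other direction, $J_q^+\subset[1,11q]$, and no point lies in more than two of the $J_q^+$. So (8) and part (a) give the stated bounds on $\mathbb E\tau_\varepsilon$.

Write $\tau=\tau_\varepsilon$. The random maps $B_n$ and $F_n$ have the same law, so the probability in (2) equals $\mathbb P(\tau>n)$. Since $F_n([0,1])\subset[0,1]$, independence gives
$$\mathbb P(\tau>n+n')\le\mathbb P(\tau>n)\,\mathbb P(\tau>n').$$
Markov's inequality gives $\mathbb P(\tau>\lfloor2\mathbb E\tau\rfloor)\le\frac12$, and the upper bound in (2) follows. The lower bound follows from
$$\mathbb E\tau\le n\sum_{j\ge0}\mathbb P(\tau>jn)\le\frac n{\mathbb P(\tau\le n)}.\qquad∎$$

## 4. The upper bound in Theorem 1

Both laws live on $[0,1]$, so $W_n(x)\le\Delta_n(x)$. To bound $\Delta_n(x)$, we express the law of $X_n$ through a convolution kernel $K_n$. We then show that near the origin $K_n$ is close to a multiple of Lebesgue measure.

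### 4.1 An exact formula

Let $\check\mu$ be the law of $-\theta$. Define symmetric positive measures
$$K_n=\sum_{i+j=n}\mu^{*i}*\check\mu^{*j}\quad(n\ge0),\qquad K_{-1}=0.$$
Let $\sigma=(\mu+\check\mu)/2$, and let $p(z)=\mathbb P(\theta>|z|)/(2m)$. Then $p$ is a probability density on $[-1,1]$, with Fourier transform $\hat p(t)=\chi(t)/(mt)$. For $l\ge1$,
$$\sigma*K_{l-1}=K_l-\tfrac12(\mu^{*l}+\check\mu^{*l}),\qquad p*K_{l-1}(z)=\frac{\mathbb P(S_l>|z|)}{2m}\quad\text{a.e.}\tag{9}$$
The first identity is immediate from the definition. The second follows by taking Fourier transforms, since $(\varphi-\bar\varphi)\hat K_{l-1}=\varphi^l-\bar\varphi^{\,l}$.

We have $p\ge c$ on $[-m/2,m/2]$ and $p*K_n\le1/(2m)$ a.e. Consequently
$$K_n(J)\le C\quad\text{for all }n\text{ and all intervals }J\text{ of length }1.\tag{10}$$

**Lemma 8.** *For $x,y\ge0$ and $n\ge0$,*
$$\mathbb P_x(X_n\le y)=K_n[x-y,\,x+y]-\mathbb E\,K_{n-1}[x-y+\theta,\ x+y-\theta],\tag{11}$$
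*where the last interval is empty if $\theta>y$.*

*Proof.* Let $g=\mathbf 1_{[-y,y]}$. For $x\in\mathbb R$ put $v_n(x)=P^ng(|x|)$ and $g^\sharp(x)=\mathbb Eg(|x|+\theta)$.

On $[0,\infty)$ we have $v_{n+1}=\mu*v_n$. Since $x+\theta\ge0$ when $x\ge0$, we also have $\check\mu*v_{n+1}=\check\mu*\mu*v_n$ there. Hence, on $[0,\infty)$,
$$v_1=(\mu+\check\mu)*g-g^\sharp,\qquad v_{n+2}=(\mu+\check\mu)*v_{n+1}-\mu*\check\mu*v_n .$$
Both sides of each identity are even, so the identities hold on $\mathbb R$. The measures $K_n$, $n\ge-1$, satisfy the same recursion. By induction $v_n=K_n*g-K_{n-1}*g^\sharp$, which is (11). ∎

Put $L_n=K_n-\frac1{2m}\mathrm{Leb}$. We shall prove that
$$|L_n(I)|\le CR(cn)\qquad\text{for every interval }I\subset[-2,2].\tag{12}$$
This suffices. Indeed, $R(c(n-1))\le e^{2c}R(cn)$, so for $x,y\in[0,1]$ formula (11) gives
$$\mathbb P_x(X_n\le y)=\frac{y-\mathbb E(y-\theta)_+}m+O(R(cn))=\nu[0,y]+O(R(cn)).$$

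### 4.2 A spacing lemma

**Lemma 9.** *For every $\xi>0$,*
$$\sqrt\xi\int_\pi^\infty e^{-16\xi\psi(t)}\,\frac{dt}{t^2}\le CR(\xi)^2.$$

*Proof.* Fix $\lambda>0$. Put $A_\lambda=\{t\ge\pi:\psi(t)\le\lambda\}$ and $D=e^{-4\xi\lambda}/R(\xi)$.

Suppose $t\ge\pi$ and $\psi(t)\le4\lambda$. Then $t\in J_q$ for some $q\le t$ with $\gamma_q\le4\lambda$. So $R(\xi)\ge e^{-4\xi\lambda}/t$, that is, $t\ge D$. In particular $A_\lambda\subset[D,\infty)$.

Now let $t,t'\in A_\lambda$ with $|t-t'|<D$. Subadditivity of $\rho$ gives $\psi(t-t')\le4\lambda$. The previous paragraph forces $|t-t'|<\pi$, and then (6) gives $|t-t'|\le C\sqrt\lambda$.

Thus $A_\lambda$ meets each interval $[lD,(l+1)D)$ in measure at most $C\sqrt\lambda$, and
$$\int_{A_\lambda}\frac{dt}{t^2}\le\sum_{l\ge1}\frac{C\sqrt\lambda}{(lD)^2}\le C\sqrt\lambda\,e^{8\xi\lambda}R(\xi)^2 .$$
By Fubini's theorem,
$$\int_\pi^\infty e^{-16\xi\psi}\frac{dt}{t^2}=\int_0^\infty16\xi e^{-16\xi\lambda}\int_{A_\lambda}\frac{dt}{t^2}\,d\lambda\le CR(\xi)^2\,\xi\int_0^\infty\sqrt\lambda\,e^{-8\xi\lambda}d\lambda .$$
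The last integral is a constant times $\xi^{-3/2}$. ∎

### 4.3 Proof of (12)

Set
$$\kappa=-\log\mathbb Ee^{-\theta}\in(0,1],\qquad N=\lfloor\kappa n/10\rfloor,\qquad r=R(N/256).$$
Since $\gamma_1\le2$, we have $e^{-N/128}\le r\le1$. We may assume $N\ge4$, because (10) covers bounded $n$. Then $N\ge\kappa n/20$, so $r\le R(cn)$.

**Step 1: smoothing the interval.** Put
$$g_-(z)=\min\big(1,\operatorname{dist}(z,I^c)/r\big),\qquad g_+(z)=\big(1-\operatorname{dist}(z,I)/r\big)_+ .$$
Then $g_-\le\mathbf 1_I\le g_+$ and $\int(g_+-g_-)\le2r$. Since $K_n$ is positive, it is enough to prove
$$\Big|\int g\,dL_n\Big|\le Cr\qquad\text{for }g=g_\pm.\tag{13}$$
Such a $g$ is supported in $[-3,3]$. For $i=0,1,2$, the function $z^ig(z)$ has $L^1$ norm at most $C$, and its second derivative is a measure of total variation at most $C/r$. Hence
$$|\hat g^{(i)}(t)|\le\frac C{r(1+t^2)}\qquad(i=0,1,2).\tag{14}$$

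**Step 2: removing low frequencies.** Let $\omega=\sigma-\sigma*p*p$. This is a symmetric signed measure on $[-3,3]$ of total variation at most $2$. By (9),
$$L_l=\omega*L_{l-1}+\mathcal E_l,\qquad\mathcal E_l=\tfrac12(\mu^{*l}+\check\mu^{*l})+\sigma*p*(p*L_{l-1}),$$
and $p*L_{l-1}$ has density $-\mathbb P(S_l\le|z|)/(2m)$.

The measure $\sigma*p$ is a probability on $[-2,2]$. So, for $A>0$, the exponential Markov inequality gives
$$|\mathcal E_l|([-A,A])\le(1+A/m)\,\mathbb P(S_l\le A+2)\le(1+A/m)\,e^{A+2-\kappa l}.$$

Iterate the recursion $N$ times, and put $G=\omega^{*N}*g$. We obtain
$$\int g\,dL_n=\int G\,dL_{n-N}+\sum_{j=0}^{N-1}\int(\omega^{*j}*g)\,d\mathcal E_{n-j}.$$
For $j<N$, the function $\omega^{*j}*g$ is bounded by $2^j$ and supported in $[-3N,3N]$. Also $\kappa(n-j)\ge9N$. So the sum has absolute value at most
$$2^N(1+3N/m)\,e^{2-6N}\le Ce^{-N}\le Cr .$$

**Step 3: a Fourier bound for the main term.** By (10),
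$$\int(1+z^2/N)^{-1}\,|L_{n-N}|(dz)\le C\sqrt N.$$
Fourier inversion, applied to $G$ and $z^2G$, therefore gives
$$\Big|\int G\,dL_{n-N}\Big|\le C\sqrt N\,\sup_z\,(1+z^2/N)|G(z)|\le C\sqrt N\int\big(|\hat G|+|\hat G''|/N\big)\,dt.\tag{15}$$

Here $\hat G=M^N\hat g$, where $M=\hat\omega=(\operatorname{Re}\varphi)(1-\hat p^2)$. The function $M$ is real, with $|M|\le1$ and $|M''|\le18$. Put $w=1-|M|$.

A nonnegative function $f$ on $\mathbb R$ with $f''\le18$ satisfies $f'^2\le36f$, by Taylor's formula. Applying this to $1\pm M$ gives $M'^2\le36w$. Since $N\ge4$,
$$|(M^N)'|\le6N\sqrt w\,e^{-Nw/2},\qquad|(M^N)''|\le(36N^2w+18N)\,e^{-Nw/2}.$$
Thus $|(M^N)^{(i)}|\le CN^{i/2}e^{-Nw/4}$ for $i=0,1,2$. Together with (14) and (15), this yields
$$\Big|\int G\,dL_{n-N}\Big|\le\frac{C\sqrt N}r\int_{\mathbb R}\frac{e^{-Nw(t)/4}}{1+t^2}\,dt.\tag{16}$$

**Step 4: estimating the integral.** For $|t|\le\pi/2$ we have $\hat p(t)=\mathbb E\sin(t\theta)/(mt)\ge2/\pi$. Hence $w\ge\hat p^2>2/5$ there. For all $t$,
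$$w(t)\ge1-|\mathbb E\cos t\theta|\ge\tfrac12\big(1-\mathbb E\cos^2t\theta\big)=\tfrac14\psi(2t).$$
So the right side of (16) is at most
$$\frac Cr\Big(\sqrt N\,e^{-N/10}+\sqrt N\int_\pi^\infty e^{-N\psi(t)/16}\,\frac{dt}{t^2}\Big).$$
The first term in parentheses is at most $Ce^{-N/64}\le Cr^2$. The second is at most $Cr^2$ by Lemma 9 with $\xi=N/256$. This proves (13), hence (12), and completes the proof of Theorem 1. ∎

## 5. Proofs of the corollaries

**Proof of Corollary 4.** The bound $\mathbb E\tau_\varepsilon\ge c/\varepsilon$ follows from Theorem 2(b) and $\gamma_q\le2$.

Suppose $\inf_q\gamma_q>0$. Then $R$ decays exponentially and $\Sigma(Q)\asymp Q$. So both distances decay exponentially, and $\mathbb E\tau_\varepsilon\asymp1/\varepsilon$.

Conversely, suppose $W_n(x)$ or $\Delta_n(x)$ decays exponentially for some $x$. Theorem 1 gives $R(\xi)=O(e^{-\beta\xi})$ for some $\beta>0$. Since $R(\xi)\ge e^{-\xi\gamma_q}/q$, every $\gamma_q$ is at least $\beta$.

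It remains to show that $\inf_q\gamma_q>0$ is equivalent to Cramér's condition. Cramér's condition gives $\liminf\gamma_q>0$, and each $\gamma_q$ is positive. If the condition fails, choose $t_j\to\infty$ with $\varphi(t_j)\to\zeta$ and $|\zeta|=1$. Then $e^{it_j\theta}\to\zeta$ in $L^2$, so $\varphi(lt_j)\to\zeta^l$ for each integer $l\ge1$. The powers $\zeta^l$ come arbitrarily close to $1$, so $\inf_q\gamma_q=0$. ∎

**Proof of Corollary 5.** For $|v|\le\frac12$,
$$\psi(2\pi(q+v))\asymp v^2+\sum_i\|(q+v)\alpha_i\|^2 .$$
Taking $v=0$ gives $\gamma_q\le C\delta(q)^2$. The inequality $\|q\alpha_i\|\le\|(q+v)\alpha_i\|+|v|$ gives $\gamma_q\ge c\,\delta(q)^2$.

(a) By Dirichlet's theorem there is $q\le\lceil\sqrt n\rceil^d$ with $\delta(q)\le n^{-1/2}$. So $R(Cn)\ge cn^{-d/2}$. If $\alpha$ is badly approximable, then
$$R(\xi)\le\sup_{q\ge1}q^{-1}\exp(-c\xi q^{-2/d})\le C\xi^{-d/2}.$$
Theorem 1 now gives the claims about $W_n$ and $\Delta_n$.

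For a large integer $Q$, let $A(r)=\#\{1\le q\le Q:\delta(q)\le r\}$. Then
$$\Sigma(Q)\asymp\sum_{q\le Q}\delta(q)^{-2}=\int_0^\infty2r^{-3}A(r)\,dr .$$
For $r\le1$, cut the torus $\mathbb R^d/\mathbb Z^d$ into at most $(2/r)^d$ cubes of side at most $r$. One cube contains at least $Q(r/2)^d$ of the points $q\alpha$ with $0\le q\le Q$. Taking differences gives $A(r)\ge Q(r/2)^d-1$. Hence $A(r)\ge cQr^d$ for $4Q^{-1/d}\le r\le1$.

If $\alpha$ is badly approximable, the same points are $cQ^{-1/d}$-separated. Then $A(r)=0$ for $r<cQ^{-1/d}$, and $A(r)\le CQ\min(1,r^d)$ for all $r$.

Integrating, $\Sigma(Q)$ is at least of order $Q^2$, $Q\log Q$ or $Q$ when $d=1$, $d=2$ or $d\ge3$ respectively. It has exactly this order when $\alpha$ is badly approximable. Apply Theorem 2(b).

(b) Let $q_k\le Q<q_{k+1}$. We use two standard facts about continued fractions:
$$\frac1{2q_{k+1}}<\|q_k\alpha\|<\frac1{q_{k+1}},\qquad\|q\alpha\|\ge\|q_k\alpha\|\quad(1\le q<q_{k+1}).$$
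The single term $q=q_k$ gives $\Sigma(Q)\ge cq_{k+1}^2$. The points $q\alpha$ with $0\le q\le Q$ are $1/(2q_{k+1})$-separated modulo $1$, so
$$\Sigma(Q)\le C\sum_{j\ge1}(2q_{k+1}/j)^2\le Cq_{k+1}^2 .$$
If $q_k>5/\varepsilon$, it follows that $\mathbb E\tau_\varepsilon\le C\,\Sigma(5/\varepsilon)\le Cq_k^2$. The last assertion now follows from (2). ∎
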